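\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[A Short Proof of $\Omega$-Results on $\mathrm{GL}_3$]{A Short Proof of $\Omega$-Results for \\ Rationally Twisted Sums of $\mathrm{GL}_3$ Hecke Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J\"a\"asaari's $\Omega$-results and mean square lower bounds for long and short sums of $\mathrm{SL}_3(\mathbb Z)$ Hecke eigenvalues with rational additive twists. The proof rests on the functional equation for character twists, the leading term of Stirling's formula, and Plancherel's theorem. It involves no Voronoi identities, Riesz means, Kloosterman sums or off-diagonal terms, and it covers wider ranges of the parameters.
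\end{abstract}

\maketitle

\section{Introduction}

\noindent One way to measure the oscillation of the Hecke eigenvalues of an automorphic form is to correlate them with additive characters. Fix a Hecke--Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$ with Fourier coefficients $A(m,n)$, where $A(1,1)=1$. For a reduced fraction $h/k$ put
\[
S\left(x;\frac hk\right):=\sum_{m\leqslant x}A(m,1)\,e\!\left(\frac{mh}k\right),\qquad e(x):=e^{2\pi ix}.
\]
Miller \cite{Miller} bounded these sums by $O_\varepsilon(x^{3/4+\varepsilon})$ uniformly in the twist, and better bounds for small $k$ are given in \cite{JV,J}. For $k\ll x^{1/3}$ the expected bound is $O_\varepsilon(k^{1/2}x^{1/3+\varepsilon})$. J\"a\"asaari \cite{J} showed that this would be essentially sharp: for primes $k\ll x^{1/3-\delta}$, the maximum of $|S(x;h/k)|$ over $h$ is $\Omega(k^{1/2}x^{1/3})$. He also proved the corresponding mean square lower bound, and analogues for short sums.

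A central point of these results is their uniformity in $k$. For a single Dirichlet series with a functional equation, $\Omega$-results of this shape are classical \cite{CN}. For $k=1$ and a self-dual form, a recent preprint of Yu \cite{Yu} even gives an asymptotic formula for the mean square. The argument of \cite{J} first derives Voronoi identities for the Riesz means of $S(x;h/k)$, using the asymptotics of Meijer $G$-functions. It then evaluates mean squares of the Riesz means, which calls for correlations of Kloosterman sums and off-diagonal estimates, and finally descends to the sharp cut-off.

We show that the lower bounds can be read directly from the functional equation. In outline, let $\chi$ be a primitive character modulo $k$, let $w$ be a smooth weight supported in $[1,2]$, and let $t$ be large. The functional equation transforms
\begin{equation}\label{outline}
\sum_m A(m,1)\chi(m)\,m^{-it}\,w\!\left(\frac mX\right)
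\qquad\text{into}\qquad
\sum_n\frac{A(1,n)\overline\chi(n)}{n^{1-it}}\,w\!\left(\frac{(kt/2\pi)^3}{nX}\right),
\end{equation}
up to a small error and a factor of size $(kt)^{3/2}$. For $t$ in an interval of length $\asymp X^{1/3}/k$, the second sum consists of the single term $n=1$, so the first has size $X^{1/2}$. Plancherel's theorem turns this into a lower bound for the mean square of sums with a sharp cut-off, and Gauss sums carry the bound over to additive twists. Plancherel's theorem sees only absolute values, so the phase of the factor just mentioned is never needed. This is why no special functions or stationary phase estimates appear.

Each of these devices has a history. The transformation \eqref{outline} is a form of the reflection principle of Huxley \cite{Huxley} and Jutila \cite{Jutila}. The passage from Dirichlet polynomials to short sums is the idea of Gallagher's lemma \cite{Gallagher}. Additive twists are reached through multiplicative ones in, for instance, \cite{DI,KZ}. Isolating one dual coefficient is the principle behind resonance results, see \cite{KP,RY,EJV}. The closest of these to our purpose is the work of Ernvall-Hyt\"onen, J\"a\"asaari and Vesalainen \cite{EJV}, who obtain an $\Omega$-result for untwisted short sums from an asymptotic expansion of the Voronoi kernel. Our contribution is to combine these ideas so that no such expansion is required.

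\section{The main results}

\noindent Below, $c>0$ is a sufficiently small constant. Both $c$ and all implied constants depend only on the cusp form. In all four theorems, $X\geqslant1$ is real and $k$ is a prime or $1$, with
\[
k\leqslant cX^{1/3}.
\]
We begin with long sums.

\begin{theorem}\label{long-omega}
There is an $x\in[X,3X]$ such that
\[
\max_{h\in\mathbb Z_k^\times}\left|S\left(x;\frac hk\right)\right|\gg k^{1/2}x^{1/3}.
\]
In particular, the left-hand side is $\Omega(k^{1/2}x^{1/3})$ for primes $k\ll x^{1/3-\delta}$, for any fixed $\delta>0$.
\end{theorem}

\noindent We deduce it from a second moment bound.

\begin{theorem}\label{long-ms}
We have
\[
\sum_{h\in\mathbb Z_k^\times}\int_X^{3X}\left|S\left(x;\frac hk\right)\right|^2\dd x\gg k^2X^{5/3}.
\]
\end{theorem}

\noindent There is a similar pair of statements for short sums.

\begin{theorem}\label{short-omega}
If $0<\Delta\leqslant ckX^{2/3}$, then there is an $x\in[X,2X]$ such that
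\[
\max_{h\in\mathbb Z_k^\times}\left|S\left(x+\Delta;\frac hk\right)-S\left(x;\frac hk\right)\right|\gg\Delta\,x^{-1/3}k^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{short-ms}
If $0<\Delta\leqslant ckX^{2/3}$, then
\[
\sum_{h\in\mathbb Z_k^\times}\int_X^{2X}\left|S\left(x+\Delta;\frac hk\right)-S\left(x;\frac hk\right)\right|^2\dd x\gg\Delta^2X^{1/3}.
\]
\end{theorem}

These contain Theorems 2.1--2.4 of \cite{J}. There $X$ is large, with $k\ll X^{1/3-\delta}$ for long sums and $k^{3/2}X^{1/2+\delta}\ll\Delta\ll kX^{2/3-\delta}$ for short sums; the latter condition forces $k\ll X^{1/3-4\delta}$. Composite denominators are treated in Remark \ref{composite}. We do not consider the upper bound obtained as a by-product in \cite{J}.

The endpoint conventions of \cite{J} make no difference. Halving a boundary term changes the sums only for $x$ in a null set, which may be avoided in Theorems \ref{long-omega} and \ref{short-omega}. The short sums in \cite{J} are defined to start at $x-1$, and for these one applies our results with $\Delta+1$ in place of $\Delta$ and translates $x$ by $1$.

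After fixing notation in Section 3, we state the functional equation in Section 4. Section 5 makes \eqref{outline} precise, and Section 6 applies Plancherel's theorem. In Section 7 we prove Theorem \ref{short-ms} and deduce the other three theorems from it.

\section{Notation}

\noindent The symbols $\ll$, $\gg$, $\asymp$, $O$ and $o$ have their usual meanings, and $f=\Omega(g)$ is the negation of $f=o(g)$. We write $\mathbb Z_k^\times$ for the reduced residues modulo $k$, and $\int_{(\sigma)}$ for an integral along the line $\Re s=\sigma$. The character modulo $1$ counts as primitive.

We fix a smooth function $w\colon\mathbb R\to[0,1]$, supported in $[1,2]$ and equal to $1$ on $[4/3,5/3]$. For a smooth complex-valued function $W$ supported in $[1,3]$, put
\[
\|W\|:=\max_{0\leqslant\nu\leqslant9}\,\sup_v|W^{(\nu)}(v)|,\qquad \widetilde W(s):=\int_0^\infty W(v)\,v^{s-1}\dd v.
\]
Nine integrations by parts in the variable $\log v$ give
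\begin{equation}\label{decay}
\widetilde W(s)\ll\|W\|\,|s|^{-9}\qquad(\Re s=-2).
\end{equation}
In the same way, $\widetilde W$ decays faster than any power in vertical strips.

\section{Character twists of $L$-functions of $\mathrm{GL}_3$ Maass cusp forms}

\noindent We use the following standard facts; see \cite{GJ} and \cite[Chapters 6, 7 and 12]{Goldfeld}. The coefficients obey the trivial bounds $A(m,1),A(1,m)\ll m$. Let $\chi$ be a primitive character modulo $k$ with $\chi(-1)=(-1)^j$, where $j\in\{0,1\}$. Then
\[
L(s,\chi):=\sum_{m=1}^\infty\frac{A(m,1)\chi(m)}{m^s}=\prod_pP_p\bigl(\chi(p)p^{-s}\bigr)^{-1},\qquad P_p(u):=1-A(p,1)u+A(1,p)u^2-u^3,
\]
extends to an entire function of polynomial growth in vertical strips. For $\Re s<-1$ it satisfies
\begin{equation}\label{fe}
L(s,\chi)=\epsilon_\chi\,k^{3/2-3s}\,G_j(s)\sum_{n=1}^\infty\frac{A(1,n)\overline\chi(n)}{n^{1-s}},
\qquad
G_j(s):=\pi^{3s-3/2}\prod_{\ell=1}^3\frac{\Gamma\bigl(\frac{1-s+j+\alpha_\ell}2\bigr)}{\Gamma\bigl(\frac{s+j-\alpha_\ell}2\bigr)}.
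\end{equation}
Here $|\epsilon_\chi|=1$, and the Langlands parameters $\alpha_\ell$ of the form satisfy $\alpha_1+\alpha_2+\alpha_3=0$ and $|\Re\alpha_\ell|\leqslant1/2$.

Only the shape of \eqref{fe} matters. Let $B$ be a sufficiently large constant depending on the form. We call a sequence $a(m)\ll m$ \emph{$k$-admissible} if $D(s):=\sum_m a(m)m^{-s}$ extends to an entire function of polynomial growth in vertical strips, and on the line $\Re s=-2$ we have
\begin{equation}\label{admissible}
D(s)=k^{3/2-3s}\,G(s)\sum_{n=1}^\infty\frac{b(n)}{n^{1-s}},\qquad\text{where}\quad
G\in\{G_0,G_1\},\quad|b(1)|\geqslant\frac12,\quad\sum_{n=1}^\infty\frac{|b(n)|}{n^3}\leqslant B.
\end{equation}
The second part of the next lemma is needed because there is no primitive character modulo $2$.

\begin{lemma}\label{examples}
If $\chi$ is primitive modulo $k$, then $A(m,1)\chi(m)$ is $k$-admissible. The sequence $(-1)^mA(m,1)$ is $2$-admissible.
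\end{lemma}

\begin{proof}
The first claim is \eqref{fe}. For the second, let $L(s)$ be the untwisted $L$-function. Its terms with odd $m$ sum to $P_2(2^{-s})L(s)$, so
\[
D(s)=\bigl(1-2P_2(2^{-s})\bigr)L(s)=2^{-3s}\bigl(2-2A(1,2)\,2^s+2A(2,1)\,4^s-8^s\bigr)L(s).
\]
Applying \eqref{fe} to $L(s)$ gives \eqref{admissible} with $k=2$ and $|b(1)|=2^{-1/2}$.
\end{proof}

\section{A lower bound for smoothly weighted sums}

\noindent We now choose $t$ so that only the first dual coefficient contributes to the main term.

\begin{lemma}\label{reflection}
There is an $\eta>0$, depending only on the form, with the following property. Let $a(m)$ be $k$-admissible, and let $W$ be smooth and supported in $[1,3]$. If
\[
\|W-w\|\leqslant\eta,\qquad t\geqslant\frac1\eta,\qquad\text{and}\qquad y:=\frac1X\left(\frac{kt}{2\pi}\right)^3\in\left[\frac43,\frac53\right],
\]
then
\[
\left|\sum_m a(m)\,m^{-it}\,W\!\left(\frac mX\right)\right|\gg X^{1/2}.
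\]
\end{lemma}

\begin{proof}
By Stirling's formula, $|G(\sigma+i\tau)|\asymp|\tau|^{3/2-3\sigma}$ for fixed $\sigma$ and large $|\tau|$. For large $t$ we may therefore define
\[
R_t(s):=\frac{G(s+it)}{G(it)}\left(\frac t{2\pi}\right)^{3s}.
\]
Since $G$ has no poles on the line $\Re s=-2$, on that line we have
\begin{equation}\label{R-bound}
R_t(s)\ll\bigl(1+|t+\Im s|\bigr)^{15/2}\,t^{-3/2}\,t^{-6}\ll|s|^{15/2}.
\end{equation}
Stirling's formula also gives $\Gamma(z+u)/\Gamma(z)\sim z^u$ for fixed $u$, as $z\to\infty$ along a vertical line. So for fixed $s$ and $t\to\infty$,
\[
\frac{G(s+it)}{G(it)}\sim\pi^{3s}\left(-\frac{it}2\right)^{-3s/2}\left(\frac{it}2\right)^{-3s/2}=\left(\frac t{2\pi}\right)^{-3s},
\]
that is, $R_t(s)\to1$.

Let $M$ be the sum in the statement. By Mellin inversion, $M=\frac1{2\pi i}\int_{(3)}D(s+it)\widetilde W(s)X^s\dd s$. We move the line of integration to $\Re s=-2$ and insert \eqref{admissible}. The sum and the integral converge absolutely, and we obtain
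\begin{equation}\label{dual}
\frac M{k^{3/2-3it}\,G(it)}=\sum_{n=1}^\infty\frac{b(n)}{n^{1-it}}\cdot\frac1{2\pi i}\int_{(-2)}\widetilde W(s)\,R_t(s)\left(\frac yn\right)^{-s}\dd s.
\end{equation}
If $\widetilde WR_t$ is replaced by $\widetilde w$, then by Mellin inversion the right-hand side becomes
\[
\sum_{n=1}^\infty\frac{b(n)}{n^{1-it}}\,w\!\left(\frac yn\right)=b(1),
\]
because $w(y)=1$ and $y/n<1$ for $n\geqslant2$. By \eqref{decay} and \eqref{R-bound}, the error made in this replacement is at most
\[
By^2\int_{(-2)}\Bigl(|\widetilde W-\widetilde w|\,|R_t|+|\widetilde w|\,|R_t-1|\Bigr)\,|\mathrm ds|
\ll\|W-w\|+\int_{(-2)}\frac{|R_t(s)-1|}{|s|^9}\,|\mathrm ds|.
\]
The last integral depends only on $t$ and on the choice of $G\in\{G_0,G_1\}$. It tends to $0$ as $t\to\infty$, by \eqref{R-bound} and dominated convergence. Hence the error is at most $1/4$ when $\eta$ is small enough. As $|b(1)|\geqslant1/2$, identity \eqref{dual} then gives
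\[
|M|\geqslant\tfrac14\,k^{3/2}\,|G(it)|\asymp(kt)^{3/2}\asymp X^{1/2}.\qedhere
\]
\end{proof}

\section{Second moments of short sums}

\noindent Next we pass from smooth weights to a sharp cut-off.

\begin{proposition}\label{moment}
Let $a(m)$ be $k$-admissible, where $1\leqslant k\leqslant cX^{1/3}$, and let $0<\Delta\leqslant ckX^{2/3}$. Then
\[
\int_X^{2X}\Biggl|\sum_{x<m\leqslant x+\Delta}a(m)\Biggr|^2\dd x\gg\frac{\Delta^2X^{1/3}}k.
\]
\end{proposition}

\begin{proof}
Write $E(x)$ for the inner sum, and put $\lambda:=\Delta/X\leqslant c^2\leqslant1/2$. The term $a(m)$ occurs in $E(x)$ exactly when $x=m-u\Delta$ with $0<u\leqslant1$. Therefore
\[
F(t):=\int_X^{2X}E(x)\,w\!\left(\frac xX\right)x^{-it}\dd x=\Delta\sum_m a(m)\,m^{-it}\,W_t\!\left(\frac mX\right),
\]
where
\[
W_t(v):=\int_0^1w(v-u\lambda)\left(1-\frac{u\lambda}v\right)^{-it}\dd u
\]
is smooth and supported in $[1,3]$.

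Let $I$ be the interval of those $t$ for which $(kt/2\pi)^3/X\in[4/3,5/3]$. Its length is $\asymp X^{1/3}/k$, and every $t\in I$ satisfies $t\geqslant1/c$ and $t\lambda\ll c$. For such $t$, and for $1\leqslant v\leqslant3$ and $0\leqslant u\leqslant 1$, the function $t\log(1-u\lambda/v)$ and its first nine derivatives in $v$ are $O(t\lambda)=O(c)$. Hence $(1-u\lambda/v)^{-it}-1$ and its first nine derivatives are also $O(c)$. The same is true of $w(v-u\lambda)-w(v)$, by the mean value theorem. It follows that $\|W_t-w\|\ll c$.

If $c$ is small enough, Lemma \ref{reflection} now shows that $|F(t)|\gg\Delta X^{1/2}$ for all $t\in I$. Plancherel's theorem in the variable $\log x$ gives
\[
\Delta^2X\cdot\frac{X^{1/3}}k\ll\int_{-\infty}^\infty|F(t)|^2\dd t=2\pi\int_X^{2X}|E(x)|^2\,w\!\left(\frac xX\right)^2x\dd x\leqslant4\pi X\int_X^{2X}|E(x)|^2\dd x.\qedhere
\]
\end{proof}

\section{$\Omega$-results for long and short sums with rational twists}

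\noindent It remains to pass to additive characters. If $\chi$ is primitive modulo $k$, then
\[
\sum_{h\in\mathbb Z_k^\times}\overline\chi(h)\,e\!\left(\frac{mh}k\right)=\tau(\overline\chi)\chi(m)
\]
for every integer $m$, where the Gauss sum satisfies $|\tau(\overline\chi)|^2=k$. Let $(z_m)$ be a finite sequence. Using the orthogonality of characters and then keeping only the primitive ones, we get
\begin{equation}\label{gauss}
\begin{split}
\sum_{h\in\mathbb Z_k^\times}\Biggl|\sum_mz_m\,e\!\left(\frac{mh}k\right)\Biggr|^2
&=\frac1{\varphi(k)}\sum_{\chi\bmod k}\Biggl|\sum_mz_m\sum_{h\in\mathbb Z_k^\times}\overline\chi(h)\,e\!\left(\frac{mh}k\right)\Biggr|^2\\
&\geqslant\frac k{\varphi(k)}\sum_{\substack{\chi\bmod k\\ \text{primitive}}}\Biggl|\sum_mz_m\,\chi(m)\Biggr|^2.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{short-ms}]
For $k\in\{1,2\}$ the sequence $A(m,1)e(m/k)$ is $k$-admissible by Lemma \ref{examples}, so Proposition \ref{moment} applies directly. For an odd prime $k$, use \eqref{gauss} with $z_m=A(m,1)$ for $x<m\leqslant x+\Delta$, and integrate over $x\in[X,2X]$. There are $k-2\geqslant k/3$ primitive characters. By Lemma \ref{examples} and Proposition \ref{moment}, each contributes $\gg\Delta^2X^{1/3}/k$.
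\end{proof}

\begin{proof}[Proof of Theorem \ref{long-ms}]
Take $\Delta=ckX^{2/3}\leqslant X$ in Theorem \ref{short-ms}. Since $|u-v|^2\leqslant2|u|^2+2|v|^2$, we get
\[
k^2X^{5/3}\ll\sum_{h\in\mathbb Z_k^\times}\int_X^{2X}\left|S\left(x+\Delta;\frac hk\right)-S\left(x;\frac hk\right)\right|^2\dd x\leqslant4\sum_{h\in\mathbb Z_k^\times}\int_X^{3X}\left|S\left(x;\frac hk\right)\right|^2\dd x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{long-omega} and \ref{short-omega}]
In Theorems \ref{long-ms} and \ref{short-ms} there are at most $k$ values of $h$, and $x$ runs over an interval of length at most $2X$. So for some $h$, and for $x$ in a set of positive measure, the integrand is $\gg kX^{2/3}$ in the first case and $\gg\Delta^2X^{-2/3}k^{-1}$ in the second. Taking square roots finishes the proof, as $x\asymp X$.
\end{proof}

\begin{remark}\label{composite}
Theorems \ref{long-omega} and \ref{short-omega} hold for every positive integer $k\leqslant cX^{1/3}$. So do Theorems \ref{long-ms} and \ref{short-ms}, with their right-hand sides multiplied by $\varphi(k)/k$. Indeed, if $k\not\equiv2\pmod4$, then the number of primitive characters modulo $k$ is
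\[
k\prod_{p\,\|\,k}\left(1-\frac2p\right)\prod_{p^2\mid k}\left(1-\frac1p\right)^2\gg\frac{\varphi(k)^2}k,
\]
and the proofs above apply, now with $\varphi(k)$ values of $h$. If $k=2q$ with $q$ odd, then the reduced fractions with denominator $k$ are, modulo $1$, the numbers $1/2+h/q$ with $h\in\mathbb Z_q^\times$. We then use \eqref{gauss} modulo $q$ with $z_m=(-1)^mA(m,1)$. For $\chi$ primitive modulo $q$, the sequence $(-1)^mA(m,1)\chi(m)$ has Dirichlet series $(1-2P_2(\chi(2)2^{-s}))L(s,\chi)$, so it is $k$-admissible by the computation in Lemma \ref{examples}.
\end{remark}

\end{document}
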